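\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the indirect controllability of $m$ parabolic equations
with constant coefficients by $m-1$ controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duprez and Lissy proved that a system of $m$ parabolic equations with constant coefficients,
coupled at orders zero and one and driven by $m-1$ localized controls, is null or approximately
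controllable exactly when the uncontrolled equation involves another component. We give a short
proof of this theorem. The difficulty is that the controls observe a derivative of the adjoint
state, for which the Dirichlet condition is lost. We extend the adjoint state outside the domain.
The resulting error lies where the Carleman weight is smallest, and one integration by parts makes
it absorbable. The only Carleman estimate needed is the elementary one for compactly supported
functions, and its proof is included. No boundary term has to be estimated and no fictitious
control has to be built.
\end{abstract}

\noindent{\bf R\'esum\'e}\\
Nous red\'emontrons bri\`evement le crit\`ere de Duprez et Lissy pour la contr\^olabilit\'e de
$m$ \'equations paraboliques \`a coefficients constants par $m-1$ contr\^oles. En prolongeant
l'\'etat adjoint hors du domaine, on se ram\`ene \`a une in\'egalit\'e de Carleman pour des
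fonctions \`a support compact, sans terme de bord ni contr\^ole fictif.

\section{Introduction}

\subsection{Presentation of the problem and main result}

Fix $T>0$, integers $N\geqslant1$ and $m\geqslant2$, a bounded connected open set
$\Omega\subset\R^N$ of class $\cC^4$, and a nonempty open set $\omega\subset\Omega$. Write
$Q_T:=(0,T)\times\Omega$, $q_T:=(0,T)\times\omega$ and $\Sigma_T:=(0,T)\times\partial\Omega$.
The system under study is
\begin{equation}\label{primal}
\left\{\begin{array}{ll}
\displaystyle\partial_ty_i=\Div(d_i\nabla y_i)+\sum_{j=1}^m(g_{ij}\cdot\nabla y_j+a_{ij}y_j)
+\mathbf{1}_\omega(Bu)_i&\text{in }Q_T,\quad 1\leqslant i\leqslant m,\\
y=0&\text{on }\Sigma_T,\\
y(0,\cdot)=y^0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $Bu:=(u_1,\ldots,u_{m-1},0)$. All the coefficients are constant: each $d_i$ is a symmetric
positive definite $N\times N$ matrix, $g_{ij}\in\R^N$ and $a_{ij}\in\R$. Each pair
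$(y^0,u)\in L^2(\Omega)^m\times L^2(Q_T)^{m-1}$ determines one weak solution
$y\in L^2(0,T;H^1_0(\Omega)^m)\cap\cC^0([0,T];L^2(\Omega)^m)$. We call System \eqref{primal}
\begin{itemize}
\item \emph{null controllable} at time $T$ if, whatever $y^0$ is, some control gives $y(T)=0$;
\item \emph{approximately controllable} at time $T$ if, whatever $y^0$ is, the final states $y(T)$
form a dense subset of $L^2(\Omega)^m$ as $u$ varies.
\end{itemize}
Our purpose is to give a simple proof of the main theorem of \cite{DL16}.

\begin{theo}[{Duprez and Lissy \cite[Theorem 1]{DL16}}]\label{th1}
For every $T>0$, the null controllability and the approximate controllability of System
\eqref{primal} at time $T$ are each equivalent to the condition
\begin{equation}\label{cond}
(g_{mi_0},a_{mi_0})\neq(0,0)\quad\text{for some }i_0\in\{1,\ldots,m-1\}.
\end{equation}
\end{theo}

\begin{rem}\label{remcost}
For $T\leqslant1$, the proof gives a null control of norm at most
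$e^{C/T^4}\|y^0\|_{L^2(\Omega)^m}$, with $C$ independent of $T$. The estimates of \cite{DL16}
give $e^{C/T^5}$.
\end{rem}

The rest of the introduction discusses earlier work, the limits of the argument and its main idea.
Section \ref{sec:proof} contains the whole proof.

\subsection{State of the art}

Constant couplings of order zero are governed by conditions of Kalman type \cite{ABDG,LZ}; see
\cite{ALL} for a recent time-dependent version. These works use the decomposition of the system
along the eigenfunctions of a single elliptic operator, which is destroyed by couplings of order
one or by unrelated matrices $d_i$. Before \cite{DL16}, first order couplings had been treated
under a cascade structure \cite{GT}, under a coercivity assumption on the coupling operator
\cite{Gue}, or with a control region reaching the boundary \cite{BCGT}. Later, systems with
several uncontrolled equations were studied in \cite{SGM}, and variable coefficients in
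\cite{DL18}.

The closest works are \cite{DL16} and \cite{DL22}. In \cite{DL16}, following Coron and Guerrero
\cite{CG}, a variant of the Carleman estimate with nonhomogeneous Neumann data of \cite{FGGP} is
applied to third derivatives of the adjoint state. The boundary term is absorbed by $H^6$
regularity and interpolation, and the extra derivatives are removed one at a time. A penalized
optimal control problem then yields $m$ regular controls, one of which is eliminated
algebraically. In \cite{DL22}, which concerns the Fokker--Planck equation, the elimination is done
on the adjoint system, but the Neumann estimate for high derivatives is still needed.

Several of our ingredients come from these works.
\begin{enumerate}
\item From \cite{DL16} we take the operator $\cN$ below, the algebraic identity it satisfies and
its Poincar\'e inequality. As in \cite{DL22}, we use the identity directly on the adjoint system.
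\item The absorption of a remainder by weighted parabolic regularity, with a high power of
$1/(t(T-t))$ in the weight, goes back to \cite{Gue,CG}.
\item The weights and the computation in Lemma \ref{lem:carl} are those of Fursikov and Imanuvilov
\cite{FI}. The integration by parts in Lemma \ref{lem:ext} is the usual one for weighted
Poincar\'e inequalities such as \cite[Lemma 3]{CG}.
\end{enumerate}
Our contribution is to replace the boundary data by a source term supported outside $\Omega$, and
to observe that this source gains a full power of the large parameter. Enlarging the domain is a
classical device in boundary control, but we know of no earlier use of it for this purpose. We use
no statement of \cite{DL16} or \cite{DL22}. Besides textbook facts on Sobolev extension, linear
parabolic equations and elliptic regularity, the only result we quote is the existence of the
function $\eta$ in \eqref{eta}.

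\subsection{Related open problems and perspectives}

\begin{itemize}
\item The coefficients must be constant for $\cN$ to commute with the system. We do not revisit
the separate result \cite[Theorem 2]{DL16} on variable coefficients. In that setting, a coupling
that is active in $\omega$ does not always give controllability \cite{DL18}.
\item With fewer controls, elimination leads in general to operators of higher order, to which
Lemma \ref{lem:poinc} does not apply.
\item We do not know whether the cost in Remark \ref{remcost} can always be lowered to $e^{C/T}$.
\end{itemize}

\subsection{Strategy}

By duality, we must estimate the adjoint state $\psi$ by its first $m-1$ components on $q_T$.

\medskip
\noindent\textbf{Algebraic problem.} These components determine $\cN\psi$ on $q_T$, where $\cN$ is
a nonzero scalar operator of order at most one. The function $\cN\psi$ solves the adjoint equations
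and dominates $\psi$ in $L^2(\Omega)$, but it need not vanish on $\partial\Omega$.

\medskip
\noindent\textbf{Analytic problem.} Let $E\psi$ be a compactly supported extension of $\psi$. We
apply an interior Carleman estimate, with large parameter $\tau(t)$, to $\cN E\psi$. The weight is
at least $\rho(t)$ in $\Omega$ and at most $\rho(t)$ outside. The left-hand side therefore controls
$\tau^{3/2}\rho\psi$ in $L^2$. The source vanishes in $\Omega$, so it is bounded by
$\tau^{-1}\rho\psi$ in $H^4$.

\medskip
\noindent\textbf{Conclusion.} By parabolic regularity, two space derivatives cost a factor
$|\tau'|$, which we arrange to be a small multiple of $\tau^{5/4}$. Since
$-1+\frac54+\frac54=\frac32$, the source is absorbed.

\section{Proof of Theorem \ref{th1}}\label{sec:proof}

After reversing time, the adjoint of System \eqref{primal} is
\begin{equation}\label{dual}
\partial_t\psi=\cA\psi\ \text{ in }Q_T,\qquad \psi=0\ \text{ on }\Sigma_T,\qquad
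\psi(0,\cdot)=\psi^0\in L^2(\Omega)^m,
\end{equation}
where
\[
(\cA\psi)_i:=\Div(d_i\nabla\psi_i)+\sum_{j=1}^m(a_{ji}-g_{ji}\cdot\nabla)\psi_j .
\]
Put $B^*\psi:=(\psi_1,\ldots,\psi_{m-1})$. Differentiating the $L^2(\Omega)^m$ scalar product
$\langle y(t),\psi(T-t)\rangle$ gives
\begin{equation}\label{duality}
\langle y(T),\psi^0\rangle=\langle y^0,\psi(T)\rangle
+\iint_{q_T}u(t,x)\cdot B^*\psi(T-t,x)\,dx\,dt .
\end{equation}

In Sections \ref{sec:alg} and \ref{sec:carl} we assume \eqref{cond} and $T\leqslant1$. The letter
$C$ denotes positive constants that depend neither on $T$, nor on the parameter $s$ introduced
below, nor on the functions being estimated. We write $\|\cdot\|_k$ for the norm of
$L^2(0,T;H^k(\Omega)^m)$.

The operator $\cA$, with domain $\mathcal D:=(H^2(\Omega)\cap H^1_0(\Omega))^m$, generates a
strongly continuous semigroup on $L^2(\Omega)^m$. We shall use the standard regularity estimates
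\begin{align}
\|z\|_{H^4(\Omega)}&\leqslant C\big(\|\cA z\|_{H^2(\Omega)}+\|z\|_{H^2(\Omega)}\big)
&&\text{if }z\in\mathcal D\text{ and }\cA z\in H^2(\Omega)^m,\label{ell}\\
\|z\|_2&\leqslant C\|\partial_tz-\cA z\|_0
&&\text{if }z\in\cC^1([0,T];\mathcal D)\text{ and }z(0)=0.\label{par}
\end{align}
Since the principal part of $\cA$ is diagonal, they follow from the scalar results
\cite[\S6.3.2, Theorem 5 and \S7.1.3, Theorem 5]{Evans} by moving the couplings to the right-hand
side (in \eqref{par}, these are bounded by the energy estimate).

We call a solution of \eqref{dual} \emph{regular} if $\psi^0\in\cC_c^\infty(\Omega)^m$. Such a
datum lies in the domain of every power of $\cA$. Hence
$\psi\in\cC^\infty([0,T];H^4(\Omega)^m\cap\mathcal D)$, and $\cA\psi$ is again a regular solution.

\subsection{Algebraic resolution}\label{sec:alg}

With $i_0$ as in \eqref{cond}, let
\[
\cN:=a_{mi_0}-g_{mi_0}\cdot\nabla .
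\]
This operator acts on vectors componentwise, and it commutes with the differential operator $\cA$.
Equation number $i_0$ of \eqref{dual} reads
\[
\cN\psi_m=\partial_t\psi_{i_0}-\Div(d_{i_0}\nabla\psi_{i_0})
-\sum_{j=1}^{m-1}(a_{ji_0}-g_{ji_0}\cdot\nabla)\psi_j .
\]
The right-hand side involves only $B^*\psi$, and so do $\cN\psi_1,\ldots,\cN\psi_{m-1}$. Thus every
regular solution satisfies
\begin{equation}\label{alg}
\cN\psi=\cM B^*\psi\quad\text{in }Q_T,
\end{equation}
where $\cM$ is a linear combination of $1$, $\partial_t$, $\partial_{x_k}$ and
$\partial_{x_k}\partial_{x_l}$ with constant $m\times(m-1)$ matrix coefficients.

\begin{lemma}\label{lem:poinc}
Every $f\in H^1_0(\Omega)$ satisfies $\|f\|_{L^2(\Omega)}\leqslant C\|\cN f\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
Write $\cN=a-g\cdot\nabla$. Integration by parts gives
\[
\int_\Omega|\cN f|^2=a^2\int_\Omega f^2+\int_\Omega|g\cdot\nabla f|^2,
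\qquad
|g|^2\int_\Omega f^2=-2\int_\Omega(g\cdot x)\,f\;g\cdot\nabla f .
\]
If $a\neq0$, the first identity suffices. If $g\neq0$, the second one gives
$\|f\|_{L^2}\leqslant C\|g\cdot\nabla f\|_{L^2}$, and we conclude by the first.
\end{proof}

\subsection{An appropriate Carleman estimate}\label{sec:carl}

Choose an open ball $\omega_0$ with $\overline{\omega_0}\subset\omega$. By
\cite[Chapter 1, Lemma 1.1]{FI}, there is $\eta\in\cC^2(\overline\Omega)$ such that
\begin{equation}\label{eta}
\eta>0\ \text{ in }\Omega,\qquad\eta=0\ \text{ on }\partial\Omega,\qquad
\nabla\eta\neq0\ \text{ in }\overline\Omega\setminus\omega_0 .
\end{equation}
Extend $\eta$ to a $\cC^2$ function on $\R^N$. Its outward normal derivative on $\partial\Omega$ is
negative. So, on a small enough bounded open neighbourhood $U$ of $\overline\Omega$,
\[
\eta\leqslant0\ \text{ in }U\setminus\Omega,\qquad
\nabla\eta\neq0\ \text{ in }\overline U\setminus\omega_0 .
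\]
Set $U_T:=(0,T)\times U$. For $\lambda,s\geqslant1$, let
$K:=2\max_{\overline U}e^{\lambda\eta}$ and
\[
\tau(t):=s^4\Big(\frac1t+\frac1{T-t}\Big)^4,\qquad
\varphi(x):=e^{\lambda\eta(x)}-K,\qquad
W:=e^{\tau\varphi},\qquad
\rho:=e^{(1-K)\tau}.
\]
Thus $\rho(t)$ is the value of $W(t,\cdot)$ on $\partial\Omega$. Directly from the definitions,
\begin{gather}
\tau\geqslant s,\qquad|\tau'|\leqslant4s^{-1}\tau^{5/4},\qquad
|\tau''|\leqslant20s^{-2}\tau^{3/2},\label{tau}\\
W\geqslant\rho\ \text{ in }\Omega,\qquad
W\leqslant\rho\ \text{ in }U\setminus\Omega,\qquad
W^2\leqslant e^{-\tau}\rho\ \text{ in }U.\label{weights}
\end{gather}
Moreover, $\tau^pW$ and $\tau^p\rho$ vanish to infinite order at $t=0$ and $t=T$, for every
$p\in\R$.

\subsubsection{Some auxiliary results}

We begin with the classical Carleman estimate for functions that vanish, with their gradient, on
the boundary.

\begin{lemma}\label{lem:carl}
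There are $\lambda,s_0\geqslant1$, independent of $T$, such that for all $s\geqslant s_0$ and
$w\in\cC^1([0,T];H^2_0(U)^m)$,
\begin{equation}\label{carl}
\iint_{U_T}\tau^3W^2|w|^2\leqslant C\iint_{U_T}W^2|\partial_tw-\cA w|^2
+C\iint_{(0,T)\times\omega_0}\tau^3W^2|w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=w_i$ and $P:=\partial_t-\Div(d_i\nabla\cdot)$. It is enough to prove that, for each
sufficiently large $\lambda$ and then for all large $s$,
\begin{equation}\label{scalar}
\iint_{U_T}W^2\big(\tau^3f^2+\tau|\nabla f|^2\big)\leqslant C\iint_{U_T}W^2|Pf|^2
+C\iint_{(0,T)\times\omega_0}\tau^3W^2f^2,
\end{equation}
where $C$ may depend on $\lambda$. Indeed, we then fix one $\lambda$ for all $i$, sum over $i$, and
absorb the coupling terms, since $\tau\geqslant s$. The proof of \eqref{scalar} uses only that
$\eta\in\cC^2(\overline U)$ has no critical point outside $\omega_0$. After a linear change of the
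space variable, we may therefore assume that $P=\partial_t-\Delta$.

Put $\gamma:=\lambda e^{\lambda\eta}$, so that $\nabla\varphi=\gamma\nabla\eta$ and
$\nabla^2\varphi=\gamma(\nabla^2\eta+\lambda\nabla\eta\otimes\nabla\eta)$. Choose a constant
$\kappa$ with $2\nabla^2\eta+(\kappa-\Delta\eta)I\geqslant I$ in $\overline U$, and set
\[
\mu:=\gamma(\kappa-\Delta\eta),\qquad
q:=\Delta\varphi+\mu=\gamma(\kappa+\lambda|\nabla\eta|^2)\in\cC^1(\overline U).
\]
Then, with $C_0$ independent of $\lambda$,
\begin{equation}\label{pos}
2\nabla^2\varphi+\mu I\geqslant\gamma I,\qquad
(2\nabla^2\varphi-\mu I)\nabla\varphi\cdot\nabla\varphi
\geqslant\gamma^3|\nabla\eta|^2\big(2\lambda|\nabla\eta|^2-C_0\big).
\end{equation}
Fix $\lambda$ so large that the last expression is positive on the compact set
$\overline U\setminus\omega_0$.

Let $v:=Wf$ and $V:=\tau^2|\nabla\varphi|^2+\tau'\varphi$. Then $WPf+\tau\mu v=Sv+Rv$, where
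\[
Sv:=-\Delta v-Vv,\qquad Rv:=\partial_tv+2\tau\nabla\varphi\cdot\nabla v+\tau qv .
\]
Integration by parts on $U_T$ produces no boundary terms and gives
\begin{align*}
\iint_{U_T}(-\Delta v)\,Rv&=\iint_{U_T}\Big(\tau(2\nabla^2\varphi+\mu I)\nabla v\cdot\nabla v
+\tau v\,\nabla q\cdot\nabla v\Big),\\
\iint_{U_T}(-Vv)\,Rv&=\iint_{U_T}\Big(\tfrac12\partial_tV+\tau\nabla\varphi\cdot\nabla V
-\tau\mu V\Big)v^2 .
\end{align*}
By \eqref{tau}, the last bracket equals
$\tau^3(2\nabla^2\varphi-\mu I)\nabla\varphi\cdot\nabla\varphi+O(\tau^{9/4})$. We also have
\[
|\tau v\,\nabla q\cdot\nabla v|\leqslant C(|\nabla v|^2+\tau^2v^2),\qquad
Sv\,Rv\leqslant\tfrac12(Sv+Rv)^2\leqslant W^2|Pf|^2+C\tau^2v^2 .
\]
Adding the two identities and using \eqref{pos}, we find
\[
\iint_{U_T}\big(\tau^3v^2+\tau|\nabla v|^2\big)\leqslant C\iint_{U_T}W^2|Pf|^2
+C\iint_{(0,T)\times\omega_0}\tau^3v^2+C\iint_{U_T}\big(\tau^{9/4}v^2+|\nabla v|^2\big).
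\]
For large $s$ the last integral is absorbed. Since $W|\nabla f|\leqslant|\nabla v|+C\tau|v|$, this
proves \eqref{scalar}.
\end{proof}

From now on $\lambda$, and hence $K$ and $\varphi$, are fixed. The next lemma says that a source
supported outside $\Omega$ gains a factor $\tau^{-1}$.

\begin{lemma}\label{lem:ext}
If $F\in H^1_0(U)$ vanishes in $\Omega$, then at each time $t\in(0,T)$,
\[
\|WF\|_{L^2(U)}\leqslant C\tau^{-1}\rho\,\|F\|_{H^1(U)} .
\]
\end{lemma}

\begin{proof}
The identity $\int_U\Div(W^2F^2\nabla\varphi)=0$ reads
\[
2\tau\int_{U\setminus\Omega}|\nabla\varphi|^2W^2F^2
=-\int_{U\setminus\Omega}W^2F\,(2\nabla\varphi\cdot\nabla F+F\Delta\varphi).
\]
In $U\setminus\Omega$, the function $|\nabla\varphi|$ has a positive lower bound and
$W\leqslant\rho$. Hence
$\tau\|WF\|_{L^2(U)}^2\leqslant C\rho\,\|WF\|_{L^2(U)}\|F\|_{H^1(U)}$.
\end{proof}

The last lemma trades derivatives for powers of $\tau$.

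\begin{lemma}\label{lem:reg}
Every regular solution of \eqref{dual} satisfies
$\|\tau^{-1}\rho\psi\|_4\leqslant Cs^{-2}\|\tau^{3/2}\rho\psi\|_0$.
\end{lemma}

\begin{proof}
Let $p\in\{-1,1/4\}$. By \eqref{tau}, $|(\tau^p\rho)'|\leqslant Cs^{-1}\tau^{p+5/4}\rho$. The
function $z:=\tau^p\rho\psi$ satisfies $z(0)=0$ and $\partial_tz-\cA z=(\tau^p\rho)'\psi$, so
\eqref{par} gives
\[
\|\tau^p\rho\psi\|_2\leqslant Cs^{-1}\|\tau^{p+5/4}\rho\psi\|_0 .
\]
The same bound holds for the regular solution $\cA\psi$. Using \eqref{ell}, then $p=-1$, then
$p=1/4$, we get
\[
\|\tau^{-1}\rho\psi\|_4
\leqslant C\big(\|\tau^{-1}\rho\cA\psi\|_2+\|\tau^{-1}\rho\psi\|_2\big)
\leqslant Cs^{-1}\|\tau^{1/4}\rho\psi\|_2
\leqslant Cs^{-2}\|\tau^{3/2}\rho\psi\|_0 .\qedhere
\]
\end{proof}

\subsubsection{Carleman inequality}

\begin{prop}\label{prop:obs}
There is $s\geqslant1$, independent of $T\in(0,1]$, such that every solution of \eqref{dual}
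satisfies
\begin{equation}\label{obs}
\|\tau^{3/2}\rho\psi\|_{L^2(Q_T)}\leqslant C\|B^*\psi\|_{L^2(q_T)} .
\end{equation}
\end{prop}

\begin{proof}
Both sides depend continuously on $\psi^0\in L^2(\Omega)^m$, so we may assume that $\psi$ is
regular. For $s\geqslant s_0$, consider the finite quantities
\[
X:=\|\tau^{3/2}\rho\psi\|_0,\qquad Y:=\|\tau^{-1}\rho\psi\|_4,\qquad Z:=\|B^*\psi\|_{L^2(q_T)} .
\]
There is a linear extension operator that is bounded from $H^k(\Omega)$ to $H^k(\R^N)$ for all $k$
simultaneously \cite[Chapter VI, Theorem 5]{Stein}. Multiplying it by a function of
$\cC_c^\infty(U)$ equal to $1$ on $\Omega$, we obtain an extension operator
$E:H^k(\Omega)\to H^k_0(U)$. We apply \eqref{carl} to
\[
w:=\cN E\psi\in\cC^1([0,T];H^3_0(U)^m)
\]
and estimate its three terms.

\medskip
\noindent\textbf{Step 1: the left-hand side.} In $\Omega$ we have $w=\cN\psi$ and $W\geqslant\rho$.
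Since $\tau$ and $\rho$ do not depend on $x$, Lemma \ref{lem:poinc} gives
\[
X^2\leqslant C\iint_{Q_T}\tau^3\rho^2|\cN\psi|^2\leqslant C\iint_{U_T}\tau^3W^2|w|^2 .
\]

\noindent\textbf{Step 2: the source.} Since $\cN$ commutes with $\cA$,
\[
F:=\partial_tw-\cA w=\cN(E\cA\psi-\cA E\psi).
\]
Hence $F(t)\in H^1_0(U)^m$ vanishes in $\Omega$, and
$\|F(t)\|_{H^1(U)}\leqslant C\|\psi(t)\|_{H^4(\Omega)}$. Lemma \ref{lem:ext}, applied to each
component, gives
\[
\iint_{U_T}W^2|F|^2\leqslant CY^2 .
\]

\noindent\textbf{Step 3: the local term.} Take $\chi\in\cC_c^\infty(\omega)$ with $\chi\geqslant0$
and $\chi=1$ on $\omega_0$, and put $h:=\chi\tau^3W^2$. By \eqref{tau} and the last inequality in
\eqref{weights},
\[
|h|+|\partial_th|+|\nabla h|+|\nabla^2h|\leqslant C\tau^5W^2\leqslant C\tau^5e^{-\tau}\rho
\leqslant C\tau^{-1}\rho .
\]
In $\Omega$, the functions $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw=\cN\cA\psi$ involve at most
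three space derivatives of $\psi$. The formal adjoint $\cM^*$ of $\cM$ therefore satisfies
$\|\cM^*(hw)\|_{L^2(q_T)}\leqslant CY$. Now $h$ vanishes near $\partial\omega$ and at $t=0,T$, so
\eqref{alg} and integration by parts give
\[
\iint_{(0,T)\times\omega_0}\tau^3W^2|w|^2\leqslant\iint_{q_T}hw\cdot\cM B^*\psi
=\iint_{q_T}\cM^*(hw)\cdot B^*\psi\leqslant CYZ .
\]

The three steps and Lemma \ref{lem:reg} yield
\[
X^2\leqslant C(Y^2+YZ)\leqslant Cs^{-4}X^2+Cs^{-2}XZ .
\]
Fixing $s\geqslant s_0$ with $Cs^{-4}\leqslant1/2$, we obtain $X\leqslant CZ$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}

\noindent\textbf{Sufficiency.} Assume \eqref{cond}. We may suppose $T\leqslant1$, because for $T>1$
the control can be set to zero until time $T-1$. Let $s$ be given by Proposition \ref{prop:obs}.

On $(T/4,3T/4)$ we have $\tau^{3/2}\rho\geqslant e^{-C/T^4}$, and the semigroup bound gives
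$\|\psi(T)\|_{L^2(\Omega)}\leqslant C\|\psi(t)\|_{L^2(\Omega)}$. So \eqref{obs} implies
\[
\|\psi(T)\|_{L^2(\Omega)}\leqslant e^{C/T^4}\|B^*\psi\|_{L^2(q_T)} .
\]
Given $y^0$, the linear form $B^*\psi(T-\cdot)|_{q_T}\mapsto-\langle y^0,\psi(T)\rangle$ is thus
well defined on a subspace of $L^2(q_T)^{m-1}$, with norm at most $e^{C/T^4}\|y^0\|_{L^2(\Omega)}$.
By the Hahn--Banach and Riesz theorems, it is represented by some $u\in L^2(q_T)^{m-1}$ obeying the
same bound. For this control, \eqref{duality} gives $\langle y(T),\psi^0\rangle=0$ for all
$\psi^0$, that is, $y(T)=0$. This proves null controllability and Remark \ref{remcost}.

Next, let $\psi^0$ be orthogonal to all the states reachable from $y^0=0$. Then \eqref{duality}
gives $B^*\psi=0$ in $q_T$, and \eqref{obs} gives $\psi=0$ in $Q_T$. By continuity in time,
$\psi^0=0$. The states reachable from $0$ thus form a dense subspace. The states reachable from any
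other $y^0$ form a translate of it, which proves approximate controllability.

\medskip
\noindent\textbf{Necessity.} Let $T>0$, and assume that $g_{mi}=0$ and $a_{mi}=0$ for all $i<m$.
Let $\zeta\neq0$ be a Dirichlet eigenfunction of $-\Div(d_m\nabla\cdot)$ in $\Omega$, with
eigenvalue $\nu$, and put
\[
b:=\tfrac12d_m^{-1}g_{mm},\qquad\psi^0:=(0,\ldots,0,e^{b\cdot x}\zeta),\qquad
\sigma:=a_{mm}-\nu-d_mb\cdot b .
\]
A direct computation gives $\cA\psi^0=\sigma\psi^0$. Hence $\psi(t)=e^{\sigma t}\psi^0$ and
$B^*\psi=0$. With $y^0:=\psi^0$, identity \eqref{duality} shows that
$\|y(T)\|_{L^2(\Omega)}\geqslant e^{\sigma T}\|\psi^0\|_{L^2(\Omega)}>0$ for every control. So the
state $0$ can be neither reached nor approached, and both controllability properties fail. \qed

\end{document}
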